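\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{constraint}[theorem]{Constraint}

\newcommand{\ConGolog}{\textsf{ConGolog}}
\newcommand{\n}[1]{\mathit{#1}}
\newcommand{\Post}{\n{Post}}
\newcommand{\End}{\n{End}}
\newcommand{\Out}{\n{Out}}
\newcommand{\Safe}{\n{Safe}}
\newcommand{\Esc}{\n{Esc}}
\newcommand{\Vio}{\n{Vio}}
\newcommand{\Opt}{\n{Opt}}
\newcommand{\nil}{\n{nil}}
\newcommand{\step}[2]{\xrightarrow{#1}_{#2}}
\newcommand{\fin}[1]{{\downarrow_{#1}}}
\newcommand{\st}{\mathsf{s}}
\newcommand{\cy}{\mathsf{c}}

\title{Exact Conditions for Strategy Refinement in\\ Nondeterministic Situation Calculus Action Theories}
\author{Claude}
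\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Banihashemi, De Giacomo and Lesp\'erance showed that strong plans for an abstract nondeterministic action theory can be refined into concrete ones if the models are bisimilar, the agent can always complete abstract actions, and the task involves no concurrency. We give necessary and sufficient conditions for transferring plans, in each direction, for both strong and strong cyclic plans. They apply to arbitrary refinement mappings and infinite domains, with no bisimulation assumed. The earlier hypotheses do not suffice for strong cyclic plans. These are all refinable exactly when one specific abstract task is unsolvable. For propositional theories this property is 2EXPTIME-complete, while the other three transfer properties are EXPTIME-complete. The characterizations cover all \ConGolog{} programs when abstract actions run atomically. When implementations may interleave, refinement still holds if each of them ends with an action. Without such a restriction it can fail, and whether it holds is undecidable even for propositional theories.
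\end{abstract}

\section{Introduction}

Abstraction lets an agent plan in a small model of its domain and act in a large one. This is useful to the extent that abstract plans can be refined into concrete ones, a concern that goes back to classical hierarchical planning \cite{BY94}.

Banihashemi, De Giacomo and Lesp\'erance \cite{BDL17} formalized abstraction in the situation calculus by means of a \emph{refinement mapping} $m$. It sends high-level (HL) fluents to low-level (LL) formulas, and HL actions to LL \ConGolog{} programs \cite{DLL00}. In \cite{BDL23} (BDL23) they carried this over to the nondeterministic situation calculus of \cite{DL21} (DL21). Their main results, Theorems 17 and 18 of the extended version, assume that $m$ is proper, that the two models are $m$-bisimilar, and that the agent can force every executable HL action to terminate at the low level. They conclude that an HL strong plan for a goal, or for a situation-determined program without concurrency, yields an LL strong plan. Later work treats multi-agent synchronous games \cite{LDRK24}, and LTL goals with a simulation in place of the bisimulation \cite{DLM25}.

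However, the hypotheses of (BDL23) are only shown to be sufficient, and only for passing from the high level to the low level. That paper also leaves two cases open: \emph{strong cyclic} plans, in which the agent keeps trying until it succeeds, and concurrent programs whose implementations interleave.

In this paper, we determine exactly when plans transfer. Our main result, Theorem~\ref{thm:main}, gives a necessary and sufficient condition for each direction and each kind of plan, and assumes nothing about the mapping. For propositional theories we also determine the cost of checking each condition:

\begin{center}\small
\begin{tabular}{l|ll}
 & HL to LL & LL to HL\\ \hline
strong & legal implementations exist & no outcome can be excluded\\
 & (EXPTIME-complete) & (EXPTIME-complete)\\[0.5ex]
strong cyclic & the escape task is unsolvable & no outcome can be excluded, and\\
 & (2EXPTIME-complete) & the violation task is unsolvable\\
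 & & (EXPTIME-complete)
\end{tabular}
\end{center}

\noindent
In particular, refinement of strong cyclic plans is not captured by any constraint that, like those of (BDL23), can be checked in exponential time. We then show that the program theorem of (BDL23) is false for concurrent programs, and that it becomes true if implementations end with an action. For general mappings, no decidable hypothesis captures when it holds.

\section{Preliminaries}

\paragraph{Nondeterministic Basic Action Theories (NDBATs).}
In an NDBAT (DL21), the agent picks an action $a$ and the environment picks a reaction $e$. Precondition and successor state axioms describe the system action $a(e)$. As in (BDL23), objects are standard names, all predicates are fluents, and the only object-valued functions are constants. A \emph{state} is an interpretation of the fluents. For a state $q$ and a ground agent action $a$, the axioms determine the set $\Post(q,a)$ of states produced by the executable system actions $a(e)$. We call $a$ \emph{possible} in $q$ if $\Post(q,a)\neq\emptyset$. In a model of an NDBAT this agrees with the agent action precondition. There may be infinitely many states, actions and reactions.

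\paragraph{Programs.}
Agent programs are given by
\[\delta ::= a \mid \varphi? \mid \delta_1;\delta_2 \mid (\delta_1|\delta_2) \mid \pi x.\delta \mid \delta^* \mid \delta_1\parallel\delta_2,\]
and $\nil$ stands for $\n{True}?$. We write $\delta\fin q$ if $\delta$ is final in $q$. We write $\delta\step aq\delta'$ if in $q$ the program may select $a$ and continue as $\delta'$. The rules are those of (BDL23) and are listed in Appendix~\ref{app:sem}. A program is \emph{situation-determined} (SD) if the situation reached always determines the remaining program.

\paragraph{Strong and Strong Cyclic Plans.}
An \emph{arena} has a set of positions, some of them \emph{final}. Each position has a set of moves, and each move has a nonempty set of successor positions. A \emph{plan} is a directed graph whose nodes are labeled by positions. Each node is either a \emph{leaf}, with a final label and no children, or is assigned a move of its label. In the second case the set of labels of its children is the successor set of that move.

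A plan is \emph{strong} (an $\st$-plan) if it has no infinite path. It is \emph{strong cyclic} (a $\cy$-plan) if every node has a path to a leaf \cite{CPRT03}. Throughout, $X$ ranges over $\{\st,\cy\}$. A position is \emph{$X$-winning} if it labels a node of an $X$-plan. Labels may repeat, so plans may use memory, but as usual they do not need it:

\begin{lemma}\label{lem:pos}
Every $X$-winning position occurs in an $X$-plan that is \emph{positional}, i.e., has no repeated label.
\end{lemma}

\paragraph{Tasks.}
A \emph{task} $T$ is any set of control states with relations $t\fin q$ and $t\step aq t'$. Its arena $G(T)$ has positions $(t,q)$, which are final if $t\fin q$. Each step $t\step aq t'$ with $a$ possible in $q$ gives a move with successors $\{t'\}\times\Post(q,a)$.

The programs form a task. An achievement goal $\phi$ is a task with one control state, which allows every action and is final where $\phi$ holds. Automata on finite traces are tasks. So is an individual strategy that depends on the history of states: the control state is that history, and the task allows only what the strategy prescribes.

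The predicate $\n{AgtCanForce}(\delta,s)$ of (DL21) says that $(\delta,s)\in P_f$ for some strategy $f$. Here $P_f$ is the least set containing $(\delta,s)$ whenever either $f$ stops in $s$ and $\delta$ is final, or $f$ picks an action that $\delta$ can execute and, for every reaction, some resulting configuration is in $P_f$. The version for goals is analogous.

\begin{lemma}\label{lem:force}
Let situation $s$ have state $q$. If $(\delta,q)$ is $\st$-winning, then $\n{AgtCanForce}(\delta,s)$ holds. The converse holds if $\delta$ is SD. Both implications hold for goals.
\end{lemma}

\paragraph{Example.}
An agent wants to cross a ditch. The LL states are $\n{bank}$, which is initial, $\n{across}$ and $\n{fallen}$. Actions are possible only at $\n{bank}$, where $\n{wait}$ has no effect and $\n{jump}$ leads to $\n{across}$ or $\n{fallen}$. The HL theory has one fluent, $\n{Over}$, and one action, $\n{try}$. This action is possible when $\n{Over}$ is false, and may or may not make it true. Repeating $\n{try}$ is a strong cyclic plan for $\n{Over}$.

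\section{Abstraction without Bisimulation}

\paragraph{Refinement Mapping.}
A mapping $m$ assigns an LL agent program to each HL action type and an LL formula to each HL fluent. It extends to formulas and programs by substitution. From now on $A$ is a ground HL agent action, $h$ is an HL state, and $q$ is an LL state. Each $q$ determines an HL state $\bar q$, with $\bar q\models\phi$ iff $q\models m(\phi)$. For a set $S$ of LL states, let $\overline S=\{\bar q: q\in S\}$ and $S|h=\{q\in S:\bar q=h\}$.

Let $\End(q,A)$ be the set of states in which an execution of $m(A)$ from $q$ can terminate. We fix a set $K$ of LL states such that $\End(q,A)\subseteq K$ for all $q\in K$ and all $A$. Any such set will do. When an initial state is given, we take the least one that contains it. We call $m$ \emph{faithful} if $\overline{\End(q,A)}=\Post(\bar q,A)$ for all $q\in K$ and all $A$.

The mappings of (BDL23) use SD programs and have a further component $m_s$, which maps HL system actions to LL system programs. Such a mapping is \emph{proper} if, after any refinement of an HL action sequence, the complete executions of $m(A)$ are those of the programs $m_s(A(e))$. An \emph{$m$-bisimulation} relates situations that agree on the HL fluents, and matches executions of $A(e)$ with complete executions of $m_s(A(e))$ in both directions. We say that we are in the \emph{bisimilar setting} if $m$ is part of a proper mapping and some $m$-bisimulation relates the two initial situations.

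\begin{proposition}\label{prop:bisim}
In the bisimilar setting, $m$ is faithful, and $K$ consists of the states $q$ of the situations $s$ with $Do(m_s(\vec\alpha),S_0,s)$ for some $\vec\alpha$. For these, $\bar q$ is the state of $do(\vec\alpha,S_0)$.

Conversely, suppose that $m$ is faithful, every $m(A)$ is SD, and the reaction to each $A$ is a definable function of the resulting HL state. Then the models with initial states $q_0$ and $\bar q_0$ are in the bisimilar setting.
\end{proposition}

\noindent The second part applies to all our examples and reductions.

\paragraph{Executing HL Tasks at the Low Level.}
The LL agent carries out an HL task by calling the programs $m(A)$ one at a time. This is the atomic execution suggested in the appendix of (BDL23).

\begin{definition}[Call Arena]
For an HL task $T$, the arena $G_m(T)$ has \emph{idle} positions $(t,q)$ and \emph{busy} positions $(t,\rho,q)$, where $\rho$ is an LL program. The final positions are the idle ones with $t\fin{\bar q}$. The moves are:
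\begin{itemize}
\item a \emph{call} from $(t,q)$ to $(t',m(A),q)$, for each step $t\step A{\bar q}t'$;
\item an \emph{action} from $(t,\rho,q)$ with successors $\{(t,\rho',q'):q'\in\Post(q,a)\}$, for each step $\rho\step aq\rho'$ with $a$ possible in $q$;
\item a \emph{return} from $(t,\rho,q)$ to $(t,q)$, if $\rho\fin q$.
\end{itemize}
\end{definition}

\begin{definition}[Preservation and Reflection]\label{def:pres}
The mapping $m$ \emph{preserves $X$-plans} if, for every HL task $T$, control state $t$ and $q\in K$, whenever $(t,\bar q)$ is $X$-winning in $G(T)$, $(t,q)$ is $X$-winning in $G_m(T)$. It \emph{reflects $X$-plans} if the converse implication always holds.
\end{definition}

Since a strategy is a task, preservation means that each individual HL plan has a refinement. If $T$ is a goal $\phi$, then skipping calls and returns turns an $X$-plan in $G_m(T)$ into an LL $X$-plan for $m(\phi)$. For programs without concurrency, calls are equivalent to the substitution used in (BDL23):

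\begin{theorem}\label{thm:seq}
Let $\delta$ be an HL program without $\parallel$, and let $q\in K$. Then $(\delta,q)$ is $X$-winning in the call arena iff $(m(\delta),q)$ is $X$-winning at the low level.
\end{theorem}

\noindent Neither program has to be SD, and $m(A)$ may contain $\parallel$ or terminate without acting.\footnote{All proofs are in Appendix~\ref{app:proofs}.}

\section{Results about Strategic Reasoning}

\paragraph{Constraints on Implementations.}
An \emph{$X$-implementation} of $A$ at $q$ is an LL $X$-plan $\sigma$ with a root labeled $(m(A),q)$ from which all its nodes are reachable. Its set of \emph{outcomes} $\Out(\sigma)$ consists of the states at its leaves, and is a nonempty subset of $\End(q,A)$. An outcome $q'$ is \emph{legal} if $\bar q'\in\Post(\bar q,A)$, and $\sigma$ is legal if all its outcomes are.

\begin{constraint}[$E_X$: Legal Implementations Exist]
For every $q\in K$, every $A$ that is possible in $\bar q$ has a legal $X$-implementation at $q$.
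\end{constraint}

\begin{constraint}[$R_X$: No Outcome Can Be Excluded]
For every $q\in K$, every $A$, and every $X$-implementation $\sigma$ of $A$ at $q$, we have $\emptyset\neq\Post(\bar q,A)\subseteq\overline{\Out(\sigma)}$.
\end{constraint}

In the bisimilar setting all outcomes are legal. There $E_\st$ says just that the LL model satisfies Constraint~15 of (BDL23), that the agent can always execute HL actions.

\paragraph{Example Cont.}
Let $m(\n{Over})$ hold exactly at $\n{across}$, and let $m(\n{try})=\n{wait}\,|\,(\n{jump};m(\n{Over})?)$. This mapping is faithful, and it satisfies $E_\st$ because the agent can wait. So the hypotheses of (BDL23) hold. Yet the agent has no LL strong cyclic plan to get across, whether or not it follows $m$.

\paragraph{Two Canonical Tasks.}
In the example, the HL plan relies on an outcome that the LL agent can obtain only by risking a dead end. Let $\Safe(q,A)$ be the union of the sets $\Out(\sigma)$ over all legal $\cy$-implementations $\sigma$ of $A$ at $q$. Let $\Safe(S,A)=\bigcup_{q\in S}\Safe(q,A)$.

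\begin{definition}[Escape and Violation Tasks]
The control states of the task $\Esc$ are the sets $S\subseteq K$. Those of the task $\Vio$ are the sets $Y$ of HL states. For all $h$ and $A$:
\[\begin{array}{lll}
\Esc: & S\fin h \text{ iff } S|h=\emptyset, \qquad & S\step Ah\Safe(S|h,A);\\[0.5ex]
\Vio: & Y\fin h \text{ iff } h\notin Y, & Y\step Ah\Post(h,A).
\end{array}\]
\end{definition}

\noindent
Thus $\Esc$ asks the HL agent to produce a history that no sequence of safe outcomes realizes. The task $\Vio$ asks the LL agent to produce an illegal outcome. We can now state the main result.

\begin{theorem}\label{thm:main}
For any two NDBATs and any mapping $m$:
\begin{enumerate}
\item $m$ preserves strong plans iff $E_\st$ holds.
\item $m$ preserves strong cyclic plans iff there is no $q\in K$ such that $(\{q\},\bar q)$ is $\cy$-winning in $G(\Esc)$.
\item $m$ reflects strong plans iff $R_\st$ holds.
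\item $m$ reflects strong cyclic plans iff $R_\cy$ holds and there is no $q\in K$ such that $(\{\bar q\},q)$ is $\cy$-winning in $G_m(\Vio)$.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:force}, Proposition~\ref{prop:bisim} and Theorem~\ref{thm:seq}, Theorems 17 and 18 of (BDL23) are instances of the ``if'' half of item~1. Item~2 says that a single task decides whether every strong cyclic plan, for every task, can be refined. In common cases the conditions simplify:

\begin{corollary}\label{cor:local}
\begin{enumerate}
\item If $\overline{\Safe(q,A)}=\Post(\bar q,A)$ for all $q\in K$ and all $A$, then $m$ preserves strong cyclic plans.
\item If $m$ reflects $X$-plans, then it preserves them iff $E_X$ holds.
\item A faithful mapping both preserves and reflects $X$-plans iff $E_X$ and $R_X$ hold.
\end{enumerate}
\end{corollary}

\paragraph{Example Cont.}
We have $\Safe(\n{bank},\n{try})=\{\n{bank}\}$, so repeating $\n{try}$ solves $\Esc$. Now add to $m(\n{try})$ an alternative $\n{climb}$, which leads from $\n{bank}$ to $\n{bank}$ or $\n{across}$. Then both outcomes are safe, and strong cyclic plans are preserved. They are not reflected, since waiting excludes an outcome.

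\paragraph{Objectives on Infinite Executions.}
Let $\Omega$ be any set of infinite sequences $t_0h_0A_0\,t_1h_1A_1\cdots$ for a task $T$. For instance, $\Omega$ may be given by an LTL goal under LTL assumptions. A rooted plan in $G(T)$ \emph{enforces} $\Omega$ if all infinite paths from its root are in $\Omega$. A rooted plan in $G_m(T)$ enforces $\Omega$ if every infinite path from its root makes infinitely many calls, and the triples $t\,\bar q\,A$ at these calls form a sequence in $\Omega$.

\begin{corollary}\label{cor:omega}
Enforceability transfers from $(t,\bar q)$ to $(t,q)$, for all $T$, $t$, $\Omega$ and $q\in K$, iff $E_\st$ holds. It always transfers in the other direction iff $R_\st$ holds.
\end{corollary}

\section{Results about Verification}

We now consider the cost of checking these properties. In a \emph{propositional instance}, fluents and agent actions have no parameters, the reactions are listed, and the axioms are given by Boolean formulas. The programs $m(A)$ do not use $\pi$, and an initial LL state is given.

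\begin{theorem}\label{thm:cx}
For propositional instances:
\begin{enumerate}
\item It is EXPTIME-complete to decide whether $m$ preserves strong plans, whether it reflects $X$-plans, and whether it both preserves and reflects $X$-plans.
\item It is 2EXPTIME-complete to decide whether $m$ preserves strong cyclic plans.
\end{enumerate}
The lower bounds hold in the bisimilar setting. That of item~2 holds even when $E_\st$ is satisfied.
\end{theorem}

Since $\mathrm{EXPTIME}\neq\mathrm{2EXPTIME}$, no condition checkable in exponential time can replace the escape task. In particular, the condition in Corollary~\ref{cor:local}(1) is not necessary. Note also that for strong cyclic plans, checking both directions together is provably easier than checking preservation alone.

\section{Results about Concurrency}

Theorem~\ref{thm:main} covers concurrent programs when calls are atomic. In the substituted program $m(\delta)$, however, implementations may interleave. We say that $m$ \emph{preserves $X$-plans under interleaving} if, for every HL program $\delta$ and $q\in K$, whenever $(\delta,\bar q)$ is $X$-winning, so is $(m(\delta),q)$. \emph{Reflection under interleaving} is the converse.

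\paragraph{Example.}
Let HL actions $A$ and $B$ make a fluent $p$ true and false respectively, and let LL actions $a$ and $b$ do the same. Put $m(A)=a;p?$ and $m(B)=b;\neg p?$. The hypotheses of (BDL23) on the mapping hold, and the SD program $A\parallel B$ has a strong plan. But tests take no steps, so after both actions $m(A\parallel B)$ has become $(\nil;p?)\parallel(\nil;\neg p?)$, which is never final. It is therefore not enough for the agent to run the implementations one after the other.

\paragraph{Sealed Mappings.}
Call $m$ \emph{sealed} if no $m(A)$ is final in any state, and every program reachable from some $m(A)$ by steps is final either in all states or in none. This holds if every $m(A)$ has the form $\rho;a$. Any mapping can thus be sealed by appending an always possible action with no effect, and this does not change the sets $\Out(\sigma)$.

\begin{theorem}\label{thm:sealed}
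If a sealed mapping preserves $X$-plans, then it preserves them under interleaving. A sealed and faithful mapping preserves strong plans under interleaving iff $E_\st$ holds.
\end{theorem}

So for sealed mappings, Theorem~18 of (BDL23) holds with concurrency allowed. One would like a checkable exact condition for unsealed mappings as well, and one for reflection. Neither exists.

\begin{theorem}\label{thm:undec}
For propositional instances in the bisimilar setting, the following are undecidable:
\begin{enumerate}
\item whether $m$ preserves $X$-plans under interleaving, for either $X$, even when $E_\st$ holds;
\item whether $m$ reflects strong plans under interleaving, even when $m$ is sealed.
\end{enumerate}
Both remain undecidable if $\delta$ ranges only over SD programs.
\end{theorem}

\section{Discussion}

The closest work after (BDL23) is \cite{LDRK24}, which uses abstraction to verify strategic properties of synchronous games when agents can always complete abstract moves, and \cite{DLM25}, which refines LTL strategies under trace constraints that are required to hold at the low level. These address several agents and families of planning instances respectively, which we do not. Synthesis for \textsf{Golog} programs at a single level of abstraction is studied in \cite{DLM26}.

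Items 1 and 3 of Theorem~\ref{thm:main}, and Corollary~\ref{cor:omega}, adapt the idea of alternating simulation \cite{AHKV98} to actions implemented by programs. Treating a strategy for a component as a single move, as our proofs do, is also the basis of the abstraction of hierarchical games in \cite{SJK26}. For qualitative probabilistic properties, \cite{CCD14} combine simulation and alternating simulation step by step. Corollary~\ref{cor:local}(1) is in that spirit, whereas the exact condition for strong cyclic plans involves whole histories.

Our constructions borrow several known devices. Tracking sets of states, and simulating a large tape by watching one hidden cell, come from games and planning with partial observability \cite{Reif84,Rin04}. Pending operations serve as counters in \cite{BEEH13}, and zero tests are checked by branching in \cite{LMSS92}.

The scope of our necessity claims is that of Definition~\ref{def:pres}. Like (BDL23), it quantifies over all of $K$ and not just the initial state. It also quantifies over all tasks. In the propositional case, programs $A;\phi?$ already witness necessity in items 1 and 3 of Theorem~\ref{thm:main}, and deterministic finite automata do so in items 2 and 4. We do not claim that the latter two conditions are necessary if one asks only about solvability of \ConGolog{} programs. Also, in an infinite arena a strong cyclic plan keeps success reachable but need not succeed with probability one. Probabilistic guarantees in infinite domains, best-effort strategies, and partial observability remain to be studied.

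\appendix

\section{Proofs}\label{app:proofs}

When we take a plan for a given position, we keep only the nodes reachable from a node with that label.

\subsection{Basic Facts}

\begin{proof}[\bf Proof of Lemma~\ref{lem:pos}]
Rank the nodes of an $X$-plan by their ordinal height if $X=\st$, and by their distance to a leaf if $X=\cy$. For each label keep one node of least rank, and redirect every edge to the kept node with the same label as its target. If $X=\st$, every edge still lowers the rank. If $X=\cy$, every non-leaf still has an edge that does.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:force}]
Follow a positional $\st$-plan from $s$. Each situation reached determines a node, so the plan defines a strategy $f$. By well-founded induction, all configurations reached are in $P_f$. Conversely, if $\delta$ is SD, the action chosen by $f$ leaves a unique remaining program, which by the rules does not depend on the reaction. So the configurations reached under $f$ form a plan. The stage at which they enter $P_f$ decreases along edges, so the plan is strong. The same arguments apply to goals.
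\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:bisim}]
System actions are deterministic. Hence, by induction on $\vec\alpha$, the bisimulation relates $do(\vec\alpha,S_0)$ to every $s$ with $Do(m_s(\vec\alpha),S_0,s)$. This identifies $\bar q$. By properness, the complete executions of $m(A)$ from $s$ are those of the programs $m_s(A(e))$. This identifies $K$. The bisimulation matches these executions with the executable actions $A(e)$ in both directions, which gives faithfulness.

For the converse, obtain $m_s(A(e))$ from $m(A)$ by replacing each action $a$ by $\pi e'.a(e')$, and appending a test that $e$ is the reaction defined by the current HL state. This mapping is SD and proper. Relate each LL situation with a state $q\in K$ to the HL situations with state $\bar q$. By faithfulness this is an $m$-bisimulation.
\end{proof}

\subsection{The Main Theorem}

The \emph{macro arena} $G^X_m(T)$ has the idle positions of $G_m(T)$, with the same final ones. At $(t,q)$ it has a move with successors $\{t'\}\times\Out(\sigma)$ for each step $t\step A{\bar q}t'$ and each $X$-implementation $\sigma$ of $A$ at $q$.

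\begin{lemma}\label{lem:macro}
An idle position is $X$-winning in $G_m(T)$ iff it is $X$-winning in $G^X_m(T)$.
\end{lemma}

\begin{proof}
($\Rightarrow$) Take a positional $X$-plan, so that calls and returns have one child. Consider an idle node that calls $A$, and the busy nodes reachable from it up to the first return. Drop their control state and make the returning nodes leaves. Busy positions are not final, so each path from a busy node to a leaf of the original plan passes through a return. We therefore obtain an $X$-implementation of $A$. Link the idle node directly to the idle nodes returned to. Doing so at every call gives an $X$-plan in the macro arena.

($\Leftarrow$) Replace each move by a call into a fresh copy of its implementation. Let each leaf of the copy return to all children of the macro node that have the leaf's state. An infinite path either stays in one copy or induces an infinite macro path, which settles $X=\st$. Every node of a copy reaches an idle node, and every macro edge is realized by a path, which settles $X=\cy$.
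\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:macro} we may work in the macro arena.

\emph{Necessity of $E_X$ and $R_X$.} For a set $Y$ of HL states, consider the task that performs $A$ once and is then final exactly in $Y$. It is $X$-winning at $\bar q$ iff $\emptyset\ne\Post(\bar q,A)\subseteq Y$. It is $X$-winning at $q$ iff some $X$-implementation $\sigma$ of $A$ at $q$ has $\overline{\Out(\sigma)}\subseteq Y$. Taking $Y=\Post(\bar q,A)$ shows that preservation of $X$-plans implies $E_X$. Taking $Y=\overline{\Out(\sigma)}$ shows that reflection implies $R_X$.

\emph{Lifting an HL plan.} Let $P$ be a plan in $G(T)$. Write $(t_n,h_n)$ for the label of node $n$ and $A_n$ for its action. A \emph{pair} is $(n,q)$ with $q\in K$ and $\bar q=h_n$. We label it $(t_n,q)$, and it is a leaf if $n$ is. Suppose that for every non-leaf pair we choose a legal $X$-implementation $\sigma$ of $A_n$ at $q$. Let the children of $(n,q)$ be all pairs $(n',q')$ with $n'$ a child of $n$ and $q'\in\Out(\sigma)$. By legality, every $q'\in\Out(\sigma)$ occurs in a child. So the pairs form a plan in $G^X_m(T)$, whose paths project to paths of $P$.

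\emph{Item 1.} Under $E_\st$ the choices can be made, and the lifting of a strong plan is strong.

\emph{Item 2, sufficiency.} Assume the condition on $\Esc$, and let $P$ be a $\cy$-plan. Draw a \emph{safe edge} from pair $(n,q)$ to pair $(n',q')$ if $n'$ is a child of $n$ and $q'\in\Safe(q,A_n)$. We claim that every pair has a path of safe edges to a leaf.

Suppose that $(n_0,q_0)$ has none. Build a graph on nodes $(n,S)$, labeled $(S,h_n)$, starting from $(n_0,\{q_0\})$. The children of $(n,S)$ are the nodes $(n',\Safe(S|h_n,A_n))$, for $n'$ a child of $n$. By induction along paths, for every node $(n,S)$ and every $q\in S|h_n$ there is a safe path from $(n_0,q_0)$ to $(n,q)$. Hence $S|h_n=\emptyset$ whenever $n$ is a leaf of $P$. So the graph is a plan in $G(\Esc)$. Every path of $P$ from $n$ lifts to a path from $(n,S)$, so this plan is strong cyclic. This contradicts the condition on $\Esc$ and proves the claim.

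For each non-leaf pair $(n,q)$, let $(n',q')$ be the next pair on a shortest safe path to a leaf. Choose a legal $\cy$-implementation of $A_n$ at $q$ that has $q'$ as an outcome. In the resulting lifting, every non-leaf has a child at a smaller safe distance from the leaves. So the lifting is a $\cy$-plan.

\emph{Item 2, necessity.} We modify $\Esc$ so that illegal outcomes lose. The new task has control states $(S,Y)$, where $Y$ is a set of HL states. At $h\notin Y$ it is not final and has no step. At $h\in Y$ it is final iff $S|h=\emptyset$, and each $A$ leads to $(\Safe(S|h,A),\Post(h,A))$.

Suppose that $(\{q\},\bar q)$ is $\cy$-winning in $G(\Esc)$, and let $t=(\{q\},\{\bar q\})$. Along HL paths from $(t,\bar q)$ we always have $h\in Y$, so $(t,\bar q)$ is $\cy$-winning too. If $m$ preserves $\cy$-plans, there is a macro $\cy$-plan for $(t,q)$. All implementations it uses are legal, since an illegal outcome gives a non-final position without moves. By induction along paths, each of its labels $((S,Y),q')$ therefore satisfies $q'\in S$. So none is final, a contradiction.

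\emph{Projecting an LL plan.} Assume $R_X$, and let $P$ be a plan in $G^X_m(T)$ for $(t,q)$, with $q\in K$. Write $q_n$ and $A_n$ for the state and the HL action of node $n$. Delete the \emph{illegal} edges, namely those from $n$ to $n'$ with $\bar q_{n'}\notin\Post(\bar q_n,A_n)$. Then replace each $q_n$ by $\bar q_n$. By $R_X$, each $A_n$ is possible in $\bar q_n$, and all its HL outcomes occur among the remaining children of $n$. So the result $P'$ is a plan in $G(T)$.

\emph{Item 3.} If $P$ is strong, then so is $P'$.

\emph{Item 4.} In $G(\Vio)$ no final position is reachable from $(\{\bar q\},\bar q)$. So reflection implies the condition on $\Vio$.

Conversely, assume that condition and $R_\cy$, and let $P$ be a macro $\cy$-plan. Suppose that some node $n_0$ reaches no leaf in $P'$. Build a plan in $G^\cy_m(\Vio)$ on nodes $(n,Y)$, labeled $(Y,q_n)$, starting from $(n_0,\{\bar q_{n_0}\})$. If $\bar q_n\notin Y$, the node is a leaf. Otherwise $n$ was reached from $n_0$ within $P'$, so it is not a leaf of $P$. We then use its action and implementation, with children $(n',\Post(\bar q_n,A_n))$ for the children $n'$ of $n$ in $P$. Such an $n$ has a path to a leaf in $P$, and this path must contain an illegal edge. The first one leads to a leaf of the new plan. So the new plan is strong cyclic, a contradiction. Hence $P'$ is a $\cy$-plan.
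\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:local}]
(1) If $S|h\neq\emptyset$, then $\Safe(S|h,A)|h'\neq\emptyset$ for all $h'\in\Post(h,A)$. So no final position of $G(\Esc)$ is reachable from $(\{q\},\bar q)$.

(2) We saw that preservation implies $E_X$. The converse for $X=\st$ is Theorem~\ref{thm:main}(1). For $X=\cy$, reflection gives $R_\cy$, and $E_\cy$ and $R_\cy$ together give the hypothesis of (1).

(3) A faithful mapping has no illegal outcomes, so the condition on $\Vio$ holds. Apply (2) and items 3 and 4 of the theorem.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:omega}]
Necessity is the case $\Omega=\emptyset$. For sufficiency, both constructions of Lemma~\ref{lem:macro}, with $X=\st$, apply to plans enforcing $\Omega$. In the first, we give calls and returns a single child by deleting edges. The implementations obtained are strong because no infinite path stays busy. These constructions, the lifting, and the projection each produce a plan in which the HL sequence of any infinite path from the root is that of an infinite path of the given plan.
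\end{proof}

\subsection{Calls and Substitution}

\emph{Contexts} are given by $C::=\square\mid C;\delta\mid C\parallel\delta\mid\delta\parallel C$. We call the place of the hole \emph{active}. Every step turns an action into a $\nil$ in an active place. We write $\delta\step AhC$ for a step to $C[\nil]$ in which the hole marks that $\nil$. The following facts are immediate by induction on the rules or on $C$.
\begin{description}
\item[(F1)] If $\delta\fin{\bar q}$, then $m(\delta)\fin q$.
\item[(F2)] If $\delta\step A{\bar q}C$ and $m(A)\step aq\rho$, then $m(\delta)\step aq m(C)[\rho]$.
\item[(F3)] If $\rho\step aq\rho'$, then $C[\rho]\step aq C[\rho']$ for every LL context $C$.
\end{description}

\begin{proof}[\bf Proof of Theorem~\ref{thm:seq}]
All HL programs and contexts here are free of $\parallel$, so $C[\nil]$ determines $C$. Fix a state $q$. The \emph{options} $\Opt(\gamma)$ of an LL program $\gamma$ are the pairs $(a,\gamma')$ with $\gamma\step aq\gamma'$, together with $\n{stop}$ if $\gamma\fin q$. By induction on $C$,
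\begin{equation}\label{eq:ctx}
\Opt(m(C)[\rho])=\{(a,m(C)[\rho']):\rho\step aq\rho'\}\cup
\begin{cases}\Opt(m(C[\nil]))&\text{if }\rho\fin q,\\ \emptyset&\text{otherwise.}\end{cases}
\end{equation}
Write $\delta\leadsto C[\nil]$ if $\delta\step A{\bar q}C$ and $m(A)\fin q$ for some $A$. We claim that the options of $m(\delta)$ are exactly those supplied by (F1) and (F2) for the programs $\delta'$ with $\delta\leadsto^*\delta'$.

For one inclusion, $\delta\step A{\bar q}C$ implies $\Opt(m(C)[m(A)])\subseteq\Opt(m(\delta))$. This follows by induction on the derivation. The sequence rules use (F1) and the fact that $\Opt(\gamma;\eta)$ is monotone in $\Opt(\gamma)$. The iteration rule also uses $\Opt(\eta;\eta^*)\subseteq\Opt(\eta^*)$. By (\ref{eq:ctx}), $\delta\leadsto\delta'$ thus implies $\Opt(m(\delta'))\subseteq\Opt(m(\delta))$.

For the other inclusion, we find a chain $\delta\leadsto^*\delta'$ for each option, by induction on the size of $\delta$.
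\begin{itemize}
\item For a test, use (F1). For an action $A$, steps come from (F2), and $\n{stop}$ comes from $A\leadsto\nil$.
\item For $|$ and $\pi$, use the chain of the chosen component, starting it at $\delta$.
\item For $\delta_1^*$, $\n{stop}$ comes from (F1). For a step of $m(\delta_1)$, take its chain, start it at $\delta_1^*$, and append $;\delta_1^*$ to the later members.
\item For $\delta_1;\delta_2$ and a step of $m(\delta_1)$, append $;\delta_2$ to its chain. Otherwise $m(\delta_1)\fin q$ and the option is one of $m(\delta_2)$. Then $\delta_1;\delta_2\leadsto^*\delta_1';\delta_2$ with $\delta_1'\fin{\bar q}$. This program has all the steps of $\delta_2$ and is final if $\delta_2$ is, so we continue with the chain for $\delta_2$.
\end{itemize}

Now let the \emph{image} of $(\delta,q)$ be $(m(\delta),q)$, and that of $(C[\nil],\rho,q)$ be $(m(C)[\rho],q)$. For a position $v$ of the call arena, let $U(v)$ be the set of positions reachable from $v$ by zero or more calls and returns. By the claim and (\ref{eq:ctx}), the image of $v$ is final iff $U(v)$ contains a final position, and its moves are exactly the images of the action moves at positions in $U(v)$.

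A positional $X$-plan in the call arena has no infinite sequence of calls and returns, since its nodes would reach no leaf. Skipping these moves and taking images gives an LL $X$-plan. Conversely, given an LL $X$-plan, pair each node $n$ with each position $v$ whose image labels $n$. From $(n,v)$, insert a finite sequence of calls and returns that leads to a final position if $n$ is a leaf, and otherwise to an action move whose image is the move of $n$. Continue with the children of $n$, paired with the corresponding successors. Paths of the new plan project to the given one, and paths of the given one lift, so this is an $X$-plan.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sealed}]
Let $\sqsubseteq$ be the simulation preorder on LL programs. It is the largest relation such that, if $\gamma\sqsubseteq\gamma'$, then for every $q$, $\gamma\fin q$ implies $\gamma'\fin q$, and each step $\gamma\step aq\eta$ is matched by some $\gamma'\step aq\eta'$ with $\eta\sqsubseteq\eta'$. By the rules for $;$ and $\parallel$, contexts preserve $\sqsubseteq$. If $\rho$ is final in all states, then $\nil\sqsubseteq\rho$, and so $m(C[\nil])\sqsubseteq m(C)[\rho]$.

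If $(\delta,\bar q)$ is $X$-winning, preservation gives a positional $X$-plan for $(\delta,q)$ in the call arena. We build an LL plan with two kinds of nodes, both labeled $(\gamma,q')$:
\begin{itemize}
\item $(n,\gamma)$, where $n$ has label $(\delta',q')$ and $m(\delta')\sqsubseteq\gamma$;
\item $(n,C,\gamma)$, where $n$ has label $(C[\nil],\rho,q')$ and an action move, and $m(C)[\rho]\sqsubseteq\gamma$.
\end{itemize}
If $n$ is a leaf, then $\gamma$ is final by (F1), and the new node is a leaf. If $n$ makes a call $\delta'\step A{\bar q'}C$, the next move is an action, since $m(A)$ is not final. So in all non-leaf cases there is a next action move, say with action $a$ and remaining program $\rho'$. By (F2) or (F3), $\gamma\step a{q'}\gamma'$ for some $\gamma'$ with $m(C)[\rho']\sqsubseteq\gamma'$, and we choose this move.

Let $n'$ be a child of that action move. If $n'$ acts, the new child is $(n',C,\gamma')$. If $n'$ returns to $n''$, then $\rho'$ is final in all states because $m$ is sealed. So $m(C[\nil])\sqsubseteq\gamma'$, and the new child is $(n'',\gamma')$. Up to calls and returns, paths project and lift between the two plans. Hence we have an $X$-plan, and it contains $(m(\delta),q)$.

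In the second statement, sufficiency now follows from Theorem~\ref{thm:main}(1). For necessity take $\delta=A$, and recall that all outcomes of a faithful mapping are legal.
\end{proof}

\subsection{Complexity}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cx}]
\emph{Upper bounds.} The $X$-winning positions of an explicit finite arena are computable in polynomial time by the usual fixpoint algorithms \cite{CPRT03}. By structural induction, a program without $\pi$ has at most exponentially many remaining programs, each of polynomial size. So $K$ and the arenas of the programs $m(A)$ can be built in exponential time.

Given a set $Y$ of HL states, restrict the final positions of such an arena to those with $\bar q'\in Y$. Solving it tells us whether some $X$-implementation has $\overline{\Out(\sigma)}\subseteq Y$. This decides $E_X$, using $Y=\Post(\bar q,A)$. It also decides $R_X$: use the set of all states if $A$ is impossible in $\bar q$, and otherwise the complement of each single HL outcome. The task $\Vio$ has exponentially many reachable control states. With Theorem~\ref{thm:main} and Corollary~\ref{cor:local}(2), this gives the bounds in item~1.

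Next, let $V$ be the set of $\cy$-winning positions for $Y=\Post(\bar q,A)$. Then $q'\in\Safe(q,A)$ iff a restricted final position with state $q'$ is reachable from $(m(A),q)$ by moves all of whose successors lie in $V$. Indeed, a legal implementation with outcome $q'$ contains such a path. Conversely, such a path becomes a legal implementation if we attach $\cy$-plans for the other successors of its moves. So $\Safe$ is computable in exponential time, and $G(\Esc)$ can be built and solved in doubly exponential time.

\emph{Lower bounds in item 1.} Existence of an $X$-plan for a propositional goal is EXPTIME-hard \cite{Rin04}. (An alternating polynomial-space machine all of whose plays halt gives instances on which the two kinds of plan coincide.) Given such a problem, add an action with two outcomes, a new goal state and a new dead end. This makes the goal reachable without affecting solvability. Let $\rho=\n{any}^*;\n{goal}?;\n{reset}$. Here $\n{any}$ is the choice among the problem's actions, and $\n{reset}$ restores the initial state, in which a new fluent $p$ is true. The high level has only the fluent $p$ and one action $A$, which is always possible.

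First let $A$ have no effect, and let $m(A)=\rho$. This is faithful, and $E_\st$ holds iff the problem has a strong plan. Next let $A$ set $p$ to either value, and let $m(A)=\n{toss}\,|\,\rho$, where $\n{toss}$ does the same. This is faithful and satisfies $E_X$. Moreover $R_X$ fails iff $\rho$ has an $X$-plan, that is, iff the problem has one. EXPTIME is closed under complement, so the bounds follow.

\emph{Lower bound in item 2.} Alternating exponential space equals 2EXPTIME \cite{CKS81}. So acceptance is 2EXPTIME-hard for machines of the following form, with $n$ given in unary and the input stored in the finite control. The tape is circular, has $2^n$ cells, and is initially blank. The initial control state is $z_0$. In control state $z$, scanning symbol $x$, the existential player picks a bit $b$, and then the universal player picks a bit $u$. A table $\tau(z,x,b,u)=(z',x',d)$ gives the new control state, the symbol written, and the head movement. Every play ends in $\n{acc}$ or $\n{rej}$.

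An HL state is $h=(z,j,u)$, where $j$ is the head position in binary. Let $h_u=(z_0,0,u)$. There are two kinds of HL action:
\begin{itemize}
\item $\n{Step}_{x,b}$ is possible if $z\notin\{\n{acc},\n{rej}\}$. For each bit $u$ it has the outcome $(z',j+d,u)$, where $\tau(z,x,b,u)=(z',x',d)$.
\item $\n{Restart}$ is possible if $z=\n{acc}$, and has outcomes $h_0$ and $h_1$.
\end{itemize}
An LL state is $q=(h,i,y,F)$, with $\bar q=h$. It adds the $n$-bit index $i$ of a watched cell, the content $y$ of that cell, and a flag $F$ that no action clears. The initial state is $(h_0,0,\n{blank},\n{false})$. The action $\n{step}_{x,b}$ has the precondition of $\n{Step}_{x,b}$ and the same effect on $h$. If $i=j$, it also sets $F$ when $y\ne x$, and replaces $y$ by $x'$. The action $\n{toss}_k$ sets bit $i_k$ of $i$ to either value. The action $r_u$ sets $h$ to $h_u$ and $y$ to $\n{blank}$. Let $m(\n{Step}_{x,b})=\n{step}_{x,b}$ and
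\[m(\n{Restart})=(z=\n{acc})?;\n{toss}_1;\dots;\n{toss}_n;\big(r_0\ |\ (\n{toss}_1;(i_1\lor F)?;r_1)\big).\]
The instance has polynomial size, is faithful, and satisfies $E_\st$.

All outcomes of $\n{step}_{x,b}$ are safe. Now let $z=\n{acc}$ in $q$. If $q$ is unflagged, the second branch of $m(\n{Restart})$ risks blocking, so
\[\Safe(q,\n{Restart})=I:=\{(h_0,i,\n{blank},\n{false}):0\le i<2^n\}.\]
If $q$ is flagged, $\Safe(q,\n{Restart})$ contains flagged states over both $h_0$ and $h_1$.

Call $S|h$ the \emph{belief} at position $(S,h)$ of $G(\Esc)$. A belief with a flagged state is followed only by such beliefs, so it occurs in no $\cy$-plan. A belief \emph{encodes} a machine configuration with tape $(y_i)$ if $h$ has its control state and head position, and the belief is $\{(h,i,y_i,\n{false}):0\le i<2^n\}$. From such a belief, $\n{Step}_{x,b}$ leads to encodings of the two successor configurations if $x$ is the scanned symbol. Otherwise it leads to beliefs with a flagged state. The belief at $(I,h_0)$ encodes the initial configuration, and $(I,h_1)$ is final.

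Suppose that the machine accepts. Following an accepting play shows that $K$ contains an unflagged $q$ with $z=\n{acc}$. From $(\{q\},\bar q)$ do $\n{Restart}$. At $(I,h_1)$ stop. At $(I,h_0)$ play a winning strategy of the existential player, naming the scanned symbols truthfully, and do $\n{Restart}$ again on reaching $\n{acc}$. This is a $\cy$-plan for $\Esc$.

Conversely, take a $\cy$-plan for some $(\{q\},\bar q)$. On a path to a leaf, some move turns a nonempty belief into an empty one. That move must be $\n{Restart}$ at a belief without flags, so the plan also contains $(I,h_0)$. If the machine rejects, follow a winning strategy of the universal player from there. The plan cannot stop, and it must name the scanned symbols truthfully. So we reach $\n{rej}$ with a nonempty belief and no move, which is impossible in a plan.

By Theorem~\ref{thm:main}(2), $m$ preserves strong cyclic plans iff the machine rejects. Since 2EXPTIME is closed under complement, the bound follows.
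\end{proof}

\subsection{Undecidability}

\begin{proof}[\bf Proof of Theorem~\ref{thm:undec}]
It is undecidable whether a deterministic two-counter machine halts from zero counters \cite{Min67}. Its instructions are increments, tests, and a halt. A test has a decrement branch and a zero branch. By inserting an increment and a decrement before each instruction, we may assume that the first instruction is an increment and that an infinite run makes infinitely many increments.

\emph{The LL theory.} A state consists of a bit $P$, initially false, and a location. The location is an instruction or one of $\n{off}$ (initially), $\n{drain}$, $\n{ch}_1$, $\n{ch}_2$. The high level sees $P$ and the fluent $\n{On}$, which says that the location is not $\n{off}$. The actions are as follows, for $c\in\{1,2\}$, and each is possible only where stated.
\begin{itemize}
\item At $\n{off}$, $\n{flip}$ negates $P$, and $\n{start}$ leads to the first instruction.
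\item $\n{inc}_c$ executes an increment of $c$, and $\n{dec}_c$ takes the decrement branch of a test of $c$. They change only the location. Both are also possible, without effect, at $\n{ch}_{3-c}$. So is $\n{dec}_c$ at $\n{drain}$.
\item At a test of $c$, $\n{zero}$ has two outcomes: the target of the zero branch, and the challenge $\n{ch}_c$.
\item $\n{quit}$ leads to $\n{drain}$. For item~1 it is possible at every instruction, and for item~2 only at the halt.
\item $\n{end}$ is possible, without effect, at $\n{drain}$, $\n{ch}_1$ and $\n{ch}_2$.
\end{itemize}
The actions $\n{inc}_c$ and $\n{dec}_c$ will occur only in copies of
\[W=(\n{inc}_1;\n{dec}_1)\ |\ (\n{inc}_2;\n{dec}_2).\]
The \emph{value} of $c$ is the number of copies that have done $\n{inc}_c$ but not yet $\n{dec}_c$. Such a copy is not final, so no step discards it, and while it exists the whole program is not final. Call the agent \emph{honest} if it does $\n{zero}$ only when the tested counter has value $0$. As long as the agent is honest and the location is an instruction, the execution follows the machine's run. We use two observations:
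\begin{description}
\item[(a)] At $\n{ch}_c$ with $c$ of value $0$, the agent can complete every copy of $W$, started or not, using the other counter.
\item[(b)] At $\n{ch}_c$ with $c$ of positive value, the program can never become final.
\end{description}
The \emph{strict} environment challenges exactly the dishonest uses of $\n{zero}$.

\emph{Item 1.} The HL actions $\n{Tick}$ and $\n{Start}$ are possible iff $\neg\n{On}$. The first negates $P$, and the second makes $\n{On}$ true. Let
\[m(\n{Tick})=\n{flip};(\neg\n{On}?\,|\,W),\qquad m(\n{Start})=\n{start};(\n{zero}\,|\,\n{quit})^*.\]
This mapping is faithful and satisfies $E_\st$. After their first actions, these programs leave $L=\nil;(\neg\n{On}?\,|\,W)$ and $Z=\nil;(\n{zero}\,|\,\n{quit})^*$. We show that $m$ preserves $X$-plans under interleaving iff the machine does not halt.

Suppose that it halts after $n$ increments. Define
\[\delta_0=\n{Start},\qquad \delta_{k+1}=(\neg P?;\n{Tick})\parallel(P?;\n{Tick};\delta_k).\]
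From the initial state, $\delta_{n+1}$ is SD and has a single maximal execution, which terminates. At the low level, $m(\delta_{n+1})$ must do $2(n+1)$ flips and then $\n{start}$. This leaves $n+1$ copies of $L$, from the left-hand threads. Now $\n{On}$ holds, so each of them must make an increment before the program can be final. Against the strict environment, an honest agent makes at most $n$ increments, and a dishonest one fails by (b). The execution is also finite, since there are finitely many copies of $W$ and the machine's run is finite. So it ends in a non-final position without moves, and there is no $X$-plan.

Suppose that the machine does not halt, and let $(\delta,\bar q)$ be $X$-winning with $q\in K$. Then $\delta$ has a terminating execution. If it is empty, (F1) applies. Otherwise $q$ is at $\n{off}$, and the execution consists of ticks followed by at most one $\n{Start}$. Mark the $\nil$ left by each step. By induction on the rules, each marked $\nil$ stays in an active place until it is discarded. Translate each program of the execution by $m$, putting $L$ or $Z$ for each marked $\nil$ according to the action that left it. While $\n{On}$ is false, $L$ is final, just as $\nil$ is. So the same derivations show that the translated programs form an LL execution, with $\n{flip}$ for $\n{Tick}$ and $\n{start}$ for $\n{Start}$. These actions are deterministic. If there is no $\n{Start}$, the last program is final and we are done.

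Otherwise the last program contains $Z$ and some number $N$ of copies of $L$, all active, which by (F3) can be run independently. The HL state no longer changes, and $Z$ is always final. So it suffices to complete the copies of $L$. The agent simulates the machine honestly until it has made $N$ increments, which takes finitely many steps. It then quits and performs the pending decrements. If it is challenged earlier, it finishes by (a). This is a strong plan, and hence also a strong cyclic one.

\emph{Item 2.} Now let $\n{Tick}$ and $\n{Start}$ never be possible, so that every HL program is SD. Let
\[m(\n{Tick})=W,\qquad m(\n{Start})=\n{start};(\n{zero}\,|\,\n{quit})^*;\n{end}.\]
This mapping is sealed. Run alone from the initial state, neither program terminates: $W$ cannot begin, and $m(\n{Start})$ blocks at the first instruction. So $K$ contains only the initial state, and $m$ is faithful.

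Suppose that the machine halts after $n$ increments. Take $\delta=(\n{Start}\parallel\n{Tick}\parallel\dots\parallel\n{Tick});\n{On}?$ with $n$ ticks. It has no HL plan. At the low level the agent starts, simulates the machine honestly, quits, performs the pending decrements, and ends. If it is challenged, it uses (a) and ends. This is a strong plan, so reflection fails.

Suppose that the machine does not halt, and take a strong plan for any $m(\delta)$ from the initial state. If it acts at all, its first action is $\n{start}$, and the program cannot then be final before $\n{end}$ is executed. Against the strict environment, an honest agent never enables $\n{end}$, and a dishonest one fails by (b). So the plan has a maximal path without a leaf, which is impossible. Hence the plan stops at once, and $m(\delta)$ is final. Since no $m(A)$ is final, structural induction shows that $\delta$ is final too. So reflection holds.
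\end{proof}

\section{Details on \ConGolog{} Semantics}\label{app:sem}

Fix a state $q$, which we omit from the notation. Finality and steps are the least relations satisfying the following rules, where $k\in\{1,2\}$ and $o$ ranges over the standard names.
\[\begin{array}{l|l|l}
\text{program} & \text{is final if} & \text{has an $a$-step to}\\ \hline
a & \text{never} & \nil\\
\varphi? & q\models\varphi & \text{nothing}\\
\delta_1;\delta_2 & \text{both are} & \delta_1';\delta_2 \text{ if }\delta_1\xrightarrow{a}\delta_1';\quad \delta_2'\text{ if }\delta_1{\downarrow}\text{ and }\delta_2\xrightarrow{a}\delta_2'\\
\delta_1|\delta_2 & \text{either is} & \delta'\text{ if }\delta_k\xrightarrow{a}\delta'\\
\pi x.\delta & \text{some }\delta[x/o]\text{ is} & \delta'\text{ if }\delta[x/o]\xrightarrow{a}\delta'\\
\delta^* & \text{always} & \delta';\delta^*\text{ if }\delta\xrightarrow{a}\delta'\\
\delta_1\parallel\delta_2 & \text{both are} & \delta_1'\parallel\delta_2\text{ if }\delta_1\xrightarrow{a}\delta_1';\quad \delta_1\parallel\delta_2'\text{ if }\delta_2\xrightarrow{a}\delta_2'
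\end{array}\]
If situation $s$ has state $q$, the predicates of (BDL23) are recovered as follows. $\n{Final}(\delta,s)$ holds iff $\delta\fin q$. $\n{Trans}(\delta,s,\delta',do(a(e),s))$ holds iff $\delta\step aq\delta'$ and $\n{Poss}(a(e),s)$.

\end{document}
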